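\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Failure of the counting Szemer\'edi theorem in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the theorems of Szemer\'edi and Varnavides, a dense subset of a finite abelian group contains a positive proportion of all $k$-term progressions. In an arbitrary finite group $G$ one can still find progressions $x, xg, \ldots, xg^{k-1}$ in dense sets, by passing to cosets of an abelian subgroup $V$. However, this gives only $\Omega(|G||V|)$ progressions, which raises the question of whether their number is always of order $|G|^2$. We answer this in the negative for every $k \ge 4$. We construct $2$-colourings of finite groups in which every monochromatic $4$-term progression has its difference in an abelian subgroup of arbitrarily large index, so in these groups the coset argument is tight. Moreover, if $k \ge 4$ is a power of two then even a set of density $1 - 2/k$ can contain only $o(|G|^2)$ progressions of length $k$. This is close to optimal, as above density $1 - 1/k$ a positive proportion is guaranteed by the union bound.
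\end{abstract}

\maketitle

\section{Introduction}

Density theorems in combinatorics usually come in two strengths. The weaker one says that a dense set contains a given configuration, and the stronger one says that it contains a positive proportion of all copies of that configuration. For arithmetic progressions the first statement is Szemer\'edi's theorem~\cite{Sz}, and a short averaging argument of Varnavides~\cite{Var} turns it into the second. Both make sense in any finite group $G$. A \emph{$k$-term progression} in $G$ is a sequence $x, xg, \ldots, xg^{k-1}$, and we call $g$ its \emph{difference}. For $A \subseteq G$, let $\AP_k(A)$ be the number of pairs $(x, g) \in G^2$ for which all $k$ terms lie in $A$. In abelian groups the counting statement is known in full generality (see, e.g., \cite[Section 1]{Tao}).

\begin{theorem} \label{thm:abelian}
For every $k \ge 3$ and $\delta > 0$ there exists $c = c(k, \delta) > 0$ such that if $V$ is a finite abelian group and $A \subseteq V$ has size $|A| \ge \delta |V|$, then $\AP_k(A) \ge c|V|^2$.
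\end{theorem}

This paper concerns the question of whether commutativity is needed here.

\begin{problem} \label{prob:main}
Given $k \ge 3$ and $\delta > 0$, does there exist $c > 0$ such that $\AP_k(A) \ge c|G|^2$ for every finite group $G$ and every $A \subseteq G$ of size $|A| \ge \delta |G|$?
\end{problem}

The study of non-commutative Roth-type theorems goes back to Bergelson, McCutcheon and Zhang~\cite{BMZ}. At the opposite extreme from abelian groups are the quasirandom groups of Gowers~\cite{Gow}, who asked whether dense sets in such groups contain the expected number of progressions. For $k = 3$ this was confirmed by Tao~\cite{Tao} for $\mathrm{SL}_d(\bF_q)$ with $d$ fixed, by Peluse~\cite{Pel} for simple groups, and by Bhangale, Harsha and Roy~\cite{BHR} in general. Tao also obtained a partial result for $k = 4$.

For arbitrary groups the main tool is a reduction to cosets. Every large finite group has a large abelian subgroup~\cite{ES, Pyb}, a dense set remains dense on many of its cosets, and inside a coset the abelian theory applies. This is how Nenadov, Sudakov and Tyomkyn~\cite{NST} proved the Brown-Erd\H{o}s-S\'os conjecture in groups, and the same idea appears in the work of Solymosi~\cite{Sol}, Austin~\cite{Aus} and Sanders~\cite{San}. Very recently Sabatini~\cite{Sab} applied it with subgroups of nilpotency class two to obtain strong bounds on progression-free sets.

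Let us see what the reduction says about Problem~\ref{prob:main}. If $V$ is an abelian subgroup of $G$ and $|A| \ge \delta|G|$, then $A$ has density at least $\delta/2$ on at least a $\delta/2$ proportion of the cosets $yV$. Applying Theorem~\ref{thm:abelian} to $y^{-1}A \cap V$ for each of them, we get
\begin{equation} \label{eq:coset}
	\AP_k(A) \ge \frac{\delta}{2} \, c(k, \delta/2) \, |G||V|.
\end{equation}
All progressions found in this way have their difference in $V$, which may be a vanishing part of $G$. Austin~\cite{Aus} pointed out the same defect for corners $(x, y), (gx, y), (x, gy)$ in $G \times G$, and asked whether dense sets nevertheless contain a positive proportion of all corners. His question also appears in Green's list of open problems~\cite{Green}. Problem~\ref{prob:main} is its counterpart for progressions, and for $k = 3$ is a special case of it. To our knowledge it has so far not been decided for any $k \ge 3$.

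In this paper we settle Problem~\ref{prob:main} for all $k \ge 4$. The answer is negative, and in fact it can happen that the coset argument finds every difference there is.

\begin{theorem} \label{thm:main}
For every prime $p$ and integer $r \ge 1$ there exist a group $G$ of order $p^{rp^r}$, an abelian normal subgroup $V$ of index $p^r$, and a colouring of $G$ with $p$ colours, such that every monochromatic progression of length $p^2 - p + 2$ has its difference in $V$.
\end{theorem}

\noindent
For $p = 2$ the length is $4$. The larger colour class $A$ then has density at least $1/2$, and for every $k \ge 4$ it satisfies
$$
	\AP_k(A) \le |G||V| = 2^{-r}|G|^2 \le \frac{\log_2 \log_2 |G|}{\log_2 |G|} \, |G|^2 .
$$
Thus \eqref{eq:coset} is tight up to a constant factor, and even the counting version of van der Waerden's theorem fails. Taking $p = 3$ gives counterexamples of odd order for all $k \ge 8$.

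One might hope that a positive proportion of progressions is at least forced by a somewhat larger density. As each term of a random progression is uniformly distributed, a set of density $1 - 1/k + \eta$ contains at least $k \eta |G|^2$ progressions of length $k$. Our second result shows that little more than this is true.

\begin{theorem} \label{thm:threshold}
Let $k \ge 4$ be a power of two. For every integer $r \ge 1$ there exist a finite group $\Gamma$, a normal subgroup $N$ of index $2^r$, and a colouring of $\Gamma$ with $k/2$ colours, such that every $k$-term progression whose difference is not in $N$ contains all the colours.
\end{theorem}

\noindent
Removing the smallest colour class leaves a set of density at least $1 - 2/k$ with at most $2^{-r}|\Gamma|^2$ progressions. Rounding an arbitrary $k \ge 4$ down to a power of two, we see that the critical density in Problem~\ref{prob:main} always lies between $1 - 4/k$ and $1 - 1/k$.

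\begin{remark*}
These bounds count all progressions, including those with repeated terms, and they do not depend on the elements having small order. Indeed, both colourings can be pulled back to the direct product with $\bZ_n$, in which almost all progressions have distinct terms when $n$ is large.
\end{remark*}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold}}

We cut the group into cosets of a subgroup $V$ which is a vector space over $\bF_p$, and ask what the configuration looks like there. Such cosets also appear in~\cite{NST}. Here we follow the progressions which do not stay in one coset. If $G/V$ has exponent $p$, then such a progression meets $p$ cosets and traces out an affine line (or a point) in each of them. In our coordinates these lines are parallel, so for $p = 2$ a $4$-term progression becomes a parallelogram. By the density Hales-Jewett theorem, no colouring of a large vector space with a bounded number of colours avoids all monochromatic parallelograms. However, the ones which come from progressions are special, as one side is the image of the other under an element of $G/V$. We show that a single polynomial is non-constant on all of them.

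Some of the ingredients are classical. Our groups are modelled on the Magnus embedding~\cite{Mag}, and the polynomial imitates the transfer of an Evens norm~\cite{Eve} in group cohomology. The proof of Theorem~\ref{thm:threshold} is also related to the $p$-groups of Wall~\cite{Wall} and of Malestein and Putman~\cite{MP}, in which every element outside the Frattini subgroup has a non-trivial central power. The exponents in their constructions grow with the number of generators, whereas we need the length of the progression to stay fixed. None of these results is used below.

We start with the notation. Let $T = \bF_p^r$, and let $U$ be the vector space of all $r$-tuples $u = (u_1, \ldots, u_r)$ of functions $u_i \colon T \to \bF_p$. The group $T$ acts on $U$ by translation, that is $(u^t)_i(\omega) = u_i(\omega - t)$. Define a linear map $\eps \colon U \to T$ by
$$
	\eps(u) = \Big( \sum_{\omega \in T} u_1(\omega), \; \ldots, \; \sum_{\omega \in T} u_r(\omega) \Big).
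$$
Note that $\eps$ is surjective and that $\eps(u^t) = \eps(u)$. Given an affine line $\ell \subseteq T$, let $i(\ell)$ be the position of the first non-zero coordinate of its direction vector, and write $u_\ell$ for the function $u_{i(\ell)}$. In particular, parallel lines are assigned the same function. Finally, let
\begin{equation} \label{eq:psi}
	\psi(u) = \sum_{\ell} \prod_{\omega \in \ell} u_\ell(\omega) \in \bF_p,
\end{equation}
where the sum is over all affine lines in $T$. Both theorems rest on the following two identities.

\begin{lemma} \label{lem:key}
Let $v \in U$ be such that $t = \eps(v)$ is non-zero, let $\lambda$ be the first non-zero coordinate of $t$, and set $w = \sum_{j \in \bF_p} v^{jt}$. Then
\begin{enumerate}
\item[(i)] $\sum_{j \in \bF_p} \big( \psi(b + jw) - \psi(b + v + jw) \big) = \lambda$ for every $b \in U$, and
\item[(ii)] $\psi(w) = \lambda$.
\end{enumerate}
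\end{lemma}

\begin{proof}
For a line $\ell$, set
$$
	C(\ell) = \prod_{\omega \in \ell} w_\ell(\omega) \quad \text{ and } \quad D(\ell) = \sum_{\omega \in \ell} v_\ell(\omega) \prod_{\omega' \in \ell \setminus \{\omega\}} w_\ell(\omega').
$$
By definition $\psi(w) = \sum_\ell C(\ell)$. Let us check that the sum in (i) equals $\sum_\ell D(\ell)$. The contribution of $\ell$ to $\psi(b + jw) - \psi(b + v + jw)$ is
$$
	\prod_{\omega \in \ell} \big( b_\ell(\omega) + j w_\ell(\omega) \big) - \prod_{\omega \in \ell} \big( b_\ell(\omega) + v_\ell(\omega) + j w_\ell(\omega) \big).
$$
Expand this as a polynomial in $j$. The terms of degree $p$ cancel, and the coefficient of $j^{p-1}$ is $-D(\ell)$. Since $\sum_{j \in \bF_p} j^e$ is $0$ for $0 \le e \le p - 2$ and is $-1$ for $e = p - 1$, summing over $j$ gives $D(\ell)$, as claimed. It remains to show that $\sum_\ell C(\ell) = \sum_\ell D(\ell) = \lambda$. We use that $w_i(\omega) = \sum_{j \in \bF_p} v_i(\omega + jt)$, and split the lines into two kinds.

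\medskip
\noindent\textbf{Case 1: $\ell$ is parallel to $t$.}
Here $w_\ell$ is constant on $\ell$, with value $\sigma(\ell) = \sum_{\omega \in \ell} v_\ell(\omega)$. Hence
$$
	C(\ell) = D(\ell) = \sigma(\ell)^p = \sigma(\ell).
$$
These lines partition $T$, and for all of them $i(\ell)$ is the position $i$ of the first non-zero coordinate of $t$. Therefore their total contribution to either sum is $\sum_{\omega \in T} v_i(\omega)$. This is the $i$-th coordinate of $\eps(v) = t$, which is $\lambda$.

\medskip
\noindent\textbf{Case 2: $\ell$ is not parallel to $t$.}
These lines fall into classes $\{\ell + jt \colon j \in \bF_p\}$, each consisting of $p$ distinct parallel lines. As $w$ is invariant under translation by $t$, we have $\sum_j C(\ell + jt) = p \, C(\ell) = 0$. For the same reason,
$$
	\sum_{j \in \bF_p} D(\ell + jt) = \sum_{\omega \in \ell} \Big( \sum_{j \in \bF_p} v_\ell(\omega + jt) \Big) \prod_{\omega' \in \ell \setminus \{\omega\}} w_\ell(\omega') = \sum_{\omega \in \ell} C(\ell) = p \, C(\ell) = 0.
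$$
Thus no class contributes to either sum, which finishes the proof.
\end{proof}

With the lemma in hand, the first theorem follows quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the semidirect product $U \rtimes T$, with multiplication $(b, s)(u, t) = (b + u^s, s + t)$. The map $(u, t) \mapsto \eps(u) - t$ is a homomorphism to $T$, and we let $G$ be its kernel, that is
$$
	G = \{ (u, t) \in U \rtimes T \colon \eps(u) = t \}.
$$
Then $|G| = |U| = p^{rp^r}$. Since $\eps$ is surjective, so is the projection of $G$ to $T$. Its kernel $V = \{(u, 0) \colon \eps(u) = 0\}$ is therefore an abelian normal subgroup of index $p^r$. Give the element $(u, t)$ the colour $\chi(u, t) = \psi(u)$.

Let $x = (b, s)$ and $g = (u, t)$ be elements of $G$ with $g \notin V$, so that $t \neq 0$. Put $v = u^s$ and note that $\eps(v) = t$. For every $n \ge 0$ we have
$$
	xg^n = \big( b + v + v^t + \ldots + v^{(n-1)t}, \; s + nt \big).
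$$
With $w$ and $\lambda$ as in Lemma~\ref{lem:key}, any $p$ consecutive terms of the sequence $v, v^t, v^{2t}, \ldots$ add up to $w$. Hence
$$
	xg^{pj} = (b + jw, \; s) \quad \text{ and } \quad xg^{pj + 1} = (b + v + jw, \; s + t).
$$
By Lemma~\ref{lem:key}(i),
\begin{equation} \label{eq:identity}
	\sum_{j = 0}^{p-1} \big( \chi(xg^{pj}) - \chi(xg^{pj+1}) \big) = \lambda \neq 0.
\end{equation}
The largest exponent of $g$ in \eqref{eq:identity} is $p^2 - p + 1$, so the first $p^2 - p + 2$ terms of the progression cannot all have the same colour.
\end{proof}

For the second theorem we take $p = 2$ and add further binary digits to the colour. Along a progression these behave like the digits of a counter.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $p = 2$, and let
$$
	R = \bF_2 \oplus U \oplus U^{\otimes 2} \oplus \ldots \oplus U^{\otimes k/4}
$$
be the tensor algebra of $U$ in which all products of degree larger than $k/4$ are set to zero. We write $\pi^{(d)}$ for the component of $\pi \in R$ of degree $d$. The elements with constant term $1$ form a finite group $P$ under multiplication. The action of $T$ on $U$ extends to an action on $R$ by automorphisms which preserve the degree, so we can form $P \rtimes T$, with multiplication $(\pi, s)(\rho, t) = (\pi \rho^s, s + t)$. The map $(\pi, t) \mapsto (\pi^{(1)}, t)$ is a homomorphism onto $U \rtimes T$. Let $\Gamma$ be the preimage of the group $G$ from the previous proof, that is
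$$
	\Gamma = \{ (\pi, t) \in P \rtimes T \colon \eps(\pi^{(1)}) = t \},
$$
and let $N$ be the kernel of the projection of $\Gamma$ to $T$. Then $N$ has index $2^r$.

Next we define the colouring. The lines in $T$ are now just pairs $\ell = \{\omega_\ell, \omega'_\ell\}$, and we fix an order on each of them. For $q \ge 2$, let $\Psi_q \colon U^{\otimes q} \to \bF_2$ be the linear map given by
$$
	\Psi_q(a \otimes a' \otimes \ldots \otimes a'') = \sum_\ell a_\ell(\omega_\ell) \, a'_\ell(\omega'_\ell) \cdots a''_\ell(\omega'_\ell),
$$
where the first of the $q$ factors is evaluated at $\omega_\ell$ and all the others at $\omega'_\ell$. Since $z^{q-1} = z$ for $z \in \bF_2$, we have $\Psi_q(w^{\otimes q}) = \psi(w)$ for every $w \in U$. Set
$$
	\chi_1(\pi, t) = \psi(\pi^{(1)}) \quad \text{ and } \quad \chi_q(\pi, t) = \Psi_q(\pi^{(q)}) \; \text{ for } q = 2, 4, 8, \ldots, k/4,
$$
and colour each element of $\Gamma$ by the vector $(\chi_1, \chi_2, \chi_4, \ldots, \chi_{k/4})$. This vector has $\log_2 k - 1$ entries, so there are $k/2$ possible colours.

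\begin{claim} \label{cl:counter}
Let $x \in \Gamma$ and $g \in \Gamma \setminus N$, and let $2 \le q \le k/4$ be a power of two. Then $\chi_q(xg^{2q}) = \chi_q(x) + 1$, and $\chi_{q'}(xg^{2q}) = \chi_{q'}(x)$ for all powers of two $q' < q$.
\end{claim}

\begin{proof}
Write $x = (\pi, s)$ and $g = (\rho, t)$, and put $u = \rho^{(1)}$. We have $g^2 = (\rho \rho^t, 0) = (1 + y, 0)$, where $y$ has no constant term and $y^{(1)} = u + u^t$. As $R$ has characteristic two, $g^{2q} = (1 + y^q, 0)$, and so
$$
	xg^{2q} = \big( \pi + \pi (y^s)^q, \; s \big).
$$
Put $v = u^s$ and $w = v + v^t$. The component of $y^s$ of degree one is $w$. Hence $\pi (y^s)^q$ has no components of degree less than $q$, and its component of degree $q$ is $w^{\otimes q}$. It follows that $\chi_{q'}$ is unchanged for $q' < q$, while $\chi_q$ increases by $\Psi_q(w^{\otimes q}) = \psi(w)$. Since $\eps(v) = t \neq 0$, Lemma~\ref{lem:key}(ii) gives $\psi(w) = 1$.
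\end{proof}

Fix $x \in \Gamma$ and $g \in \Gamma \setminus N$. We show by induction on $q = 1, 2, 4, \ldots, k/4$ that the vector $(\chi_1, \ldots, \chi_q)$ takes all possible values on the elements $xg^j$ with $0 \le j < 4q$. For $q = 1$, apply \eqref{eq:identity} to the images of $x$ and $g$ in $G$. It says that the values of $\chi_1$ on $x, xg, xg^2, xg^3$ add up to $1$, so both values occur. For $q \ge 2$, suppose that a target vector is given. By the induction hypothesis there is some $j < 2q$ such that $xg^j$ has the required values of $\chi_1, \ldots, \chi_{q/2}$. By Claim~\ref{cl:counter}, the element $xg^{j + 2q}$ has these values too, and one of the two elements has the required value of $\chi_q$. This completes the induction, and the case $q = k/4$ is the assertion of the theorem.
\end{proof}

\section{Concluding remarks}

We have not been able to settle Problem~\ref{prob:main} for $k = 3$. A positive answer would follow from a positive answer to Austin's question. Indeed, a corner $(a, b), (ga, b), (a, gb)$ in the set $\{(a, b) \colon a^{-1}b \in A\}$ gives the progression $yh^{-1}, y, yh$ in $A$, where $y = a^{-1}b$ and $h = b^{-1}gb$. It would also be interesting to find the exact critical density for $k \ge 4$. For $k = 4$ we know that it lies between $1/2$ and $3/4$. Our groups have large abelian quotients, so they have no bearing on Gowers' question about quasirandom groups.

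Small primes are essential for any counterexample. This can be seen by running the argument of Varnavides on cosets of cyclic subgroups.

\begin{prop} \label{prop:primes}
For every $k \ge 3$ and $\delta > 0$ there exist $M$ and $c > 0$ such that, if $|G|$ has no prime factor less than or equal to $M$, then every $A \subseteq G$ of size $|A| \ge \delta|G|$ satisfies $\AP_k(A) \ge c|G|^2$.
\end{prop}

\begin{proof}
By Szemer\'edi's theorem, we can choose $M$ such that every subset of $[M]$ of size at least $\delta M/2$ contains a non-constant $k$-term arithmetic progression. Pick $y, h \in G$ independently and uniformly at random. The set $\{j \in [M] \colon yh^j \in A\}$ has expected size at least $\delta M$, so it has size at least $\delta M/2$ with probability at least $\delta/2$. Hence there are $a, d \in [M]$ such that it contains $a, a + d, \ldots, a + (k-1)d$ with probability at least $c = \delta/(2M^2)$. As $d$ is coprime to $|G|$, the pair $(yh^a, h^d)$ is uniformly distributed on $G^2$.
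\end{proof}

\noindent
Theorem~\ref{thm:main} shows that $M$ cannot be taken to be an absolute constant, since every prime $p$ has to be excluded once $k \ge p^2 - p + 2$ and $\delta \le 1/p$.

Our construction also limits two other non-commutative extensions of classical results. The first is the arithmetic removal lemma. Kr\'al', Serra and Vena proved it for the equation $x_1 \cdots x_m = 1$ in all finite groups~\cite{KSV1}, and for linear systems in abelian groups~\cite{KSV2}. It fails in general groups for the system $x_1^{-1}x_2 = x_2^{-1}x_3 = x_3^{-1}x_4$. The larger colour class in Theorem~\ref{thm:main} with $p = 2$ contains only $o(|G|^2)$ solutions, but all of its elements have to be deleted in order to destroy the constant ones.

The second is the IP van der Waerden theorem, by which the difference of a monochromatic progression can be found among the finite products of any given infinite sequence. This holds in nilpotent groups~\cite{BL1}. Related recurrence statements fail in free groups~\cite{BH} and in solvable groups of exponential growth~\cite{BL2}; see \cite[Section 6]{BR} for a recent discussion. Take $p = 2$ and $r = \infty$ in Theorem~\ref{thm:main}, with all vectors and tuples of functions finitely supported. Every sum in the proof has finitely many non-zero terms, so the argument is unchanged. We obtain a $2$-colouring of a locally finite metabelian group $G$ in which all monochromatic $4$-term progressions have differences in $V$. If $g_1, g_2, \ldots$ project to a basis of $G/V$, then no product of distinct $g_i$'s is such a difference.

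Finally, one can ask how small $\AP_k(A)$ can be in terms of $|G|$ alone, for a fixed density. Theorem~\ref{thm:main} saves roughly a factor of $\log |G|$ over the trivial bound. In the Appendix we show that for $k \ge 5$ one can save more than any power of $\log |G|$. We do not know whether $\AP_k(A) \ge |G|^{2 - o(1)}$ always holds.

\section*{Appendix}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Here we improve the rate of decay for progressions of length at least five. The plan is to take many copies of one colouring and let them vote, in the manner of the Hamming ball constructions of K\v{r}\'{\i}\v{z}~\cite{Kriz} and Ruzsa~\cite{Ruz}. We first need an economical version of the colouring $\chi_2$.

\begin{lemma} \label{lem:small}
For every integer $r \ge 1$ there exist a group $H$ with $\log_2 |H| \le (r+1)2^r$, a normal subgroup $H_0$ of index $2^r$, and a function $\chi \colon H \to \bF_2$, such that $\chi(xg^4) = \chi(x) + 1$ for all $x \in H$ and $g \in H \setminus H_0$.
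\end{lemma}

\begin{proof}
Take $\Gamma$, $N$ and $\chi_2$ from the proof of Theorem~\ref{thm:threshold} with $k = 8$, so that $R = \bF_2 \oplus U \oplus U^{\otimes 2}$. By Claim~\ref{cl:counter} they have all the required properties except for the bound on the order. Let
$$
	K = \{ z \in U^{\otimes 2} \colon \Psi_2(z^s) = 0 \text{ for all } s \in T \}.
$$
This is a $T$-invariant subspace of $U^{\otimes 2}$ of codimension at most $2^r$. For $\pi \in P$ and $z \in K$ we have $\pi(1 + z) = (1 + z)\pi = \pi + z$. It follows that $Z = \{(1 + z, 0) \colon z \in K\}$ is a normal subgroup of $\Gamma$ contained in $N$. Moreover, $(\pi, s)(1 + z, 0) = (\pi + z^s, s)$, so $\chi_2$ is constant on the cosets of $Z$. Let $H = \Gamma/Z$ and $H_0 = N/Z$, and let $\chi$ be induced by $\chi_2$. Since $|\Gamma| = |P| = |U||U^{\otimes 2}|$, we get $\log_2 |H| \le r2^r + 2^r$.
\end{proof}

\begin{theorem} \label{thm:rate}
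For every $\delta < 1/2$ there exists $c > 0$ such that there are arbitrarily large finite groups $G$ and sets $A \subseteq G$ with $|A| \ge \delta|G|$ and
$$
	\AP_5(A) \le |G|^2 \exp\left( -c \left( \frac{\log |G|}{\log \log |G|} \right)^{1/3} \right).
$$
\end{theorem}

\begin{proof}
Choose $0 < \gamma < 1/4$ such that a standard normal variable exceeds $2\gamma$ with probability greater than $\delta$. Let $r$ be large, take $H$, $H_0$ and $\chi$ from Lemma~\ref{lem:small}, and set $h = \lfloor \gamma 2^r/3 \rfloor$, $m = h^2$ and $G = H^m$. For $x = (x_1, \ldots, x_m) \in G$ write $I(x) = \{i \in [m] \colon \chi(x_i) = 1\}$, and let
$$
	A = \{ x \in G \colon |I(x)| \ge m/2 + \gamma h \}.
$$
Right multiplication by $g^4$, for any $g \in H \setminus H_0$, exchanges the two values of $\chi$, so each value is taken on exactly half of $H$. By the central limit theorem, $|A| \ge \delta |G|$ when $r$ is sufficiently large.

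Suppose that $x$ and $xg^4$ both lie in $A$. Then $I(x) \cap I(xg^4)$ has at least $s = \lceil 2\gamma h \rceil$ elements, and by Lemma~\ref{lem:small} we have $g_i \in H_0$ for every $i$ in this intersection. The proportion of $g \in G$ with at least $s$ coordinates in $H_0$ is at most
$$
	\binom{m}{s} 2^{-rs} \le \left( \frac{em}{s2^r} \right)^s \le \left( \frac{eh}{2\gamma 2^r} \right)^s \le \left( \frac{e}{6} \right)^s \le 2^{-2\gamma h}.
$$
Hence $\AP_5(A) \le 2^{-2\gamma h}|G|^2$. On the other hand, $\log_2 |G| \le h^2 (r+1) 2^r = O_\gamma(h^3 \log h)$, which gives $h = \Omega_\gamma\big( (\log |G| / \log \log |G|)^{1/3} \big)$. As $|G| \ge 2^{rm}$ tends to infinity with $r$, the theorem follows.
\end{proof}

\end{document}
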